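# Direct Images of General Vector Bundles on Curves

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\pi:Y\to X$ be a finite morphism of degree $r$ between smooth connected projective curves, and let $g$ be the genus of $X$. Beauville conjectured in [B1] (see also [B2], Conjecture 6.5) that the direct image of a general vector bundle $V$ on $Y$ is semistable if $g\geq 1$ and stable if $g\geq 2$. He proved this when $\pi$ is étale, when $r$ is at most a constant multiple of $g$, and for line bundles of small Euler characteristic. Mehta and Pauly [MP] proved semistability for the Frobenius morphism. Coskun, Larson and Vogt [CLV1] proved the conjecture for the general cover in each component of the Hurwitz space. Their survey [CLV2] records the case of an arbitrary cover as open.

An arbitrary cover cannot be treated by degeneration, since a good special member of a family says nothing about the other special members. The only estimate I know that holds for every cover comes from the fact that a general bundle on $Y$ has $h^0h^1=0$. It places the Harder–Narasimhan slopes of $\pi_*V$ in an interval of length one. If $V$ has rank $N$, this allows the Harder–Narasimhan polygon to rise as far as $Nr/4$ above a straight line.

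This paper proves an asymptotic form of the conjecture for **every** cover with $g\geq1$, in every rank and degree. The slopes lie in an interval of length less than $\sqrt8/(N\sqrt r)$, and the polygon rises less than $\sqrt{r/8}$ above a straight line. The bounds do not depend on the ramification, on the genera or on the characteristic. For line bundles and $g\geq2$ we also prove the conjectured strict inequality for all subbundles whose rank or corank is at most a constant times $r^{2/3}$. These results fall short of the full conjecture, which asks that the error be zero.

The method is to follow one step of the Harder–Narasimhan filtration along a flag of elementary modifications of $V$. Its weighted degree is a convex function of $\deg V$. The determinant of this step, viewed in the Jacobian of $X$, shows that the convexity is strict. The rank must then grow by pairwise distinct amounts, so it can grow only about $\sqrt{2r}$ times.

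The combination of convexity and integrality is modelled on the work of Derksen and Makam [DM] on matrix semi-invariants. Twisting by line bundles of degree zero on $X$ is a device of Beauville [B1]. Lemma 4 is an estimate of the kind studied by Raynaud [R]. Related bounds for generalized theta functions appear in [PR] and [T].

## Notations and Statements of Results

The ground field is algebraically closed, and $g\geq1$. We write $J(X)$ and $J(Y)$ for the Jacobians. For a vector bundle $E$ on $X$, let $\mu(E)$ be its slope and let $\mu_{\max}(E)$, $\mu_{\min}(E)$ be its extreme Harder–Narasimhan slopes. Put
$$\delta(E)=\max_{F\subset E}\bigl(\deg F-\mu(E)\operatorname{rk}F\bigr).$$
This is the height of the Harder–Narasimhan polygon above its chord. It vanishes exactly when $E$ is semistable.

Fix $N\geq1$, put $n=Nr$, and let $\mathcal M_d$ be the stack of vector bundles of rank $N$ and degree $d$ on $Y$. We use the following known results.

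**Facts: 1.** The stack $\mathcal M_d$ is smooth and irreducible [Ho]. A bundle is *general* if it lies in a suitable dense open substack.

**2.** In a family of vector bundles on $X$ the Harder–Narasimhan polygon is upper semicontinuous [S]. Over a dense open subset of an integral base, the Harder–Narasimhan filtrations form a filtration by subbundles ([HL], Theorem 2.3.2).

**3.** A rational map from a smooth variety to an abelian variety is a morphism. It is constant on affine spaces. A morphism of abelian varieties is a translate of a homomorphism.

**4.** (Hirschowitz [Hi]; see also [CH].) In characteristic zero and for $g\geq2$, a vector bundle $F$ of rank $k$ on $X$ has, for each $1\leq s\leq k$, a subbundle $W$ of rank $s$ with
$$s\deg F-k\deg W\leq s(k-s)(g-1)+k-1.$$

Consider the integers $j$ such that multiplication by $j$ on $J(X)$ equals $\lambda\circ\pi^*$ for some homomorphism $\lambda:J(Y)\to J(X)$. They form an ideal, which contains $r$ because of the norm map.

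**Definition.** Let $e$ be the positive generator of this ideal, and let $\ell$ be the largest integer with $\ell(\ell+1)\leq 2r/e$.

Since $e$ divides $r$, we have $1\leq\ell<\sqrt{2r}$.

**Theorem 1.** *Let $\pi:Y\to X$ be any finite morphism of degree $r$, with $g\geq1$. Let $V$ be a general vector bundle on $Y$ of any rank $N$ and any degree, and put $E=\pi_*V$. Then*

*(i) $\displaystyle \mu(E)-\frac{\ell-1}{Nr}\leq\mu_{\min}(E)\leq\mu_{\max}(E)\leq\mu(E)+\frac{\ell-1}{Nr}$;*

*(ii) $\delta(E)\leq \ell/4$.*

**Corollary.** *For every such cover and general $V$,*
$$\mu_{\max}(\pi_*V)-\mu_{\min}(\pi_*V)<\frac{\sqrt8}{N\sqrt r},\qquad \delta(\pi_*V)<\sqrt{r/8}.$$

**Theorem 2.** *Assume that the characteristic is zero and $g\geq2$. Let $L$ be a general line bundle of any degree on $Y$. If $F\subset\pi_*L$ is a nonzero proper subbundle whose rank or corank is at most*
$$\min\left\{\frac r8,\ \Bigl(\frac{(g-1)r^2}{32}\Bigr)^{1/3}\right\},$$
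*then $\mu(F)<\mu(\pi_*L)$.*

**Remarks: 1.** The hypothesis $g\geq1$ is needed in Theorem 1. On $\mathbb P^1$, with $n$ even, the bundle $\mathcal O^{n/2}\oplus\mathcal O(1)^{n/2}$ occurs as a general direct image, and it has $\delta=n/4$.

**2.** If $e\geq r/2$, then $\ell=1$ and Theorem 1(i) gives semistability.

## Proofs

Fix an **irrational** number $\tau$. For a coherent sheaf $F$ on $X$ put
$$Z(F)=\deg F-\tau\operatorname{rk}F.$$
This function is additive on exact sequences. For a vector bundle $E$, let $E^\tau$ be the term of its Harder–Narasimhan filtration that collects the slopes greater than $\tau$.

**Lemma 1.** *(i) Every subsheaf $F\subset E$ satisfies $Z(F)\leq Z(E^\tau)$, with equality only for $F=E^\tau$.*

*(ii) If $E\subset E'$ has colength one, then $E^\tau\subset E'^\tau$ and $0\leq Z(E'^\tau)-Z(E^\tau)\leq1$.*

*Proof.* Every nonzero quotient of $E^\tau$ has $Z>0$, and every nonzero subsheaf of $E/E^\tau$ has $Z<0$. So (i) follows from
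$$Z(E^\tau)-Z(F)=Z\bigl(E^\tau/(F\cap E^\tau)\bigr)-Z\bigl(F/(F\cap E^\tau)\bigr).$$
The same sign considerations show that the map $E^\tau\to E'/E'^\tau$ is zero, which is the inclusion in (ii). The lower bound is (i) applied to $E^\tau\subset E'$. The upper bound is (i) applied to $E'^\tau\cap E\subset E$, because this sheaf has colength at most one in $E'^\tau$. ∎

For a bundle $V$ on $Y$ write $\Phi(V)=(\pi_*V)^\tau$. By Facts 1 and 2, the Harder–Narasimhan type of $\pi_*V$ is constant for general $V\in\mathcal M_d$. Let $k_d$ and $f_d$ be the rank and degree of $\Phi(V)$ for such $V$, and put
$$w_d=f_d-\tau k_d,\qquad \rho_d=k_d-k_{d-1},\qquad \alpha_d=w_d-w_{d-1}.$$

Twisting $V$ by $\pi^*\mathcal O_X(x)$ raises its degree by $n$ and raises all slopes of $\pi_*V$ by one. Hence $k_d=0$ for $d\ll0$ and $k_d=n$ for $d\gg0$.

The next lemma is where the hypothesis $g\geq1$ enters.

**Lemma 2.** *There is a morphism $\varphi_d:\operatorname{Pic}^d(Y)\to\operatorname{Pic}^{f_d}(X)$ such that*
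$$\det\Phi(V)=\varphi_d(\det V)$$
*for general $V\in\mathcal M_d$. Its linear part $\lambda_d:J(Y)\to J(X)$ satisfies $N\lambda_d\circ\pi^*=k_d$. In particular, $Ne$ divides $k_d$.*

*Proof.* Take a quasi-compact dense open substack $\mathcal U\subset\mathcal M_d$ on which the Harder–Narasimhan type of $\pi_*V$ is constant. Choose a divisor $H$ on $Y$ such that $d+N\deg H>0$ and $V(H)$ is globally generated for all $V\in\mathcal U$. Each such $V$ fits into an exact sequence
$$0\to\mathcal O_Y^{N-1}\to V(H)\to L(NH)\to0,\qquad L=\det V.$$

The spaces $\operatorname{Ext}^1(L(NH),\mathcal O_Y^{N-1})$ form a vector bundle $T$ over $\operatorname{Pic}^d(Y)$. It carries a universal extension, because the corresponding Hom spaces vanish. By Fact 2, $\det\Phi(V)$ defines a morphism from a dense open subset $T^\circ\subset T$ to $\operatorname{Pic}^{f_d}(X)$. By Fact 3 this morphism extends to $T$ and is constant on the fibres, so it comes from a morphism $\varphi_d$ on $\operatorname{Pic}^d(Y)$.

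The variety $T$ is irreducible and its image in $\mathcal M_d$ contains $\mathcal U$. So the image of $T^\circ$ is constructible and dense, and it contains a dense open substack. This proves the first assertion.

Let $M\in J(X)$. Tensoring by $\pi^*M$ is an automorphism of $\mathcal M_d$, and $\Phi(V\otimes\pi^*M)=\Phi(V)\otimes M$. Choose $V$ so that both $V$ and $V\otimes\pi^*M$ are general. Taking determinants gives
$$\lambda_d(\pi^*M^{N})=M^{k_d}.$$
Thus $a=\lambda_d\circ\pi^*$ satisfies $Na=k_d$ in $\operatorname{End}J(X)$.

If $k_d\neq0$, taking degrees gives $N^{2g}\deg a=k_d^{2g}$. Since $g\geq1$, it follows that $N$ divides $k_d$. The ring $\operatorname{End}J(X)$ is torsion free, so $a$ is multiplication by $k_d/N$. By the definition of $e$, this integer is divisible by $e$. ∎

**Lemma 3.** *For every $d$:*

*(i) $\rho_d\geq0$ and $0\leq\alpha_d\leq1$;*

*(ii) $\rho_d>0$ if and only if $0<\alpha_d<1$, and in that case $\alpha_d$ is the fractional part of $-\tau\rho_d$;*

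*(iii) $\alpha_d\leq\alpha_{d+1}$, with equality only if $\rho_{d+1}=0$.*

*Proof.* Consider the following data: a bundle $V\in\mathcal M_{d-1}$, two distinct points $y',y''\in Y$, and elementary modifications $V\subset V'$ at $y'$ and $V\subset V''$ at $y''$, each of colength one. Put $V'''=V'+V''$, so that $V'\cap V''=V$.

These data form an irreducible stack, open in a fibre product of two projective bundles over $\mathcal M_{d-1}\times Y\times Y$. The four maps $V,V',V'',V'''$ to $\mathcal M_{d-1},\mathcal M_d,\mathcal M_d,\mathcal M_{d+1}$ are surjective. So for general data all four bundles are general.

Assertion (i) is Lemma 1(ii) applied to $\pi_*V\subset\pi_*V'$. Assertion (ii) follows because $\alpha_d+\tau\rho_d$ is an integer and $\tau$ is irrational.

For (iii), put $A=\Phi(V')$ and $B=\Phi(V'')$. Then $A+B\subset\pi_*V'''$ and $A\cap B\subset\pi_*V$. By Lemma 1(i),
$$2w_d=Z(A)+Z(B)=Z(A+B)+Z(A\cap B)\leq w_{d+1}+w_{d-1}.\tag{1}$$
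This says that $\alpha_d\leq\alpha_{d+1}$.

Suppose that equality holds in (1). By Lemma 1(i), $A+B=\Phi(V''')$ and $A\cap B=\Phi(V)$. Take determinants in
$$0\to A\cap B\to A\oplus B\to A+B\to0,$$
and write $L=\det V$. In additive notation, Lemma 2 gives
$$\varphi_{d+1}\bigl(L(y'+y'')\bigr)+\varphi_{d-1}(L)=\varphi_d\bigl(L(y')\bigr)+\varphi_d\bigl(L(y'')\bigr).\tag{2}$$
This holds for general $(L,y',y'')$. Both sides are morphisms, so it holds for all $(L,y',y'')$.

Fix $L$ and $y''$, and subtract the identities (2) for $y'=y_1$ and $y'=y_2$. We get
$$\lambda_{d+1}\bigl(\mathcal O(y_1-y_2)\bigr)=\lambda_d\bigl(\mathcal O(y_1-y_2)\bigr)\qquad\text{for all }y_1,y_2\in Y.$$
These line bundles generate $J(Y)$, so $\lambda_{d+1}=\lambda_d$. Lemma 2 now gives $k_{d+1}=k_d$, that is, $\rho_{d+1}=0$. ∎

**Proof of Theorem 1.** By Lemma 3, the sequence $\alpha_d$ is nondecreasing, and the degrees $d$ with $\rho_d>0$ are those with $0<\alpha_d<1$. They therefore form an interval $a+1,\dots,a+t$. On this interval $\alpha_d$ is strictly increasing, by Lemma 3(iii).

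On the same interval $\rho_d$ determines $\alpha_d$, by Lemma 3(ii). So $\rho_{a+1},\dots,\rho_{a+t}$ are **pairwise distinct**. They are positive multiples of $Ne$ by Lemma 2, and their sum is $n=Nr$. Hence
$$\frac{t(t+1)}2\leq\frac re,\qquad\text{that is,}\qquad t\leq\ell.\tag{3}$$

Moreover $k_d=0$ for $d\leq a$, and $k_d=n$ for $d\geq a+t$. Put $z_d=Z(\pi_*V)$ for $V\in\mathcal M_d$. Then
$$z_{d+1}=z_d+1,\qquad w_a=0,\qquad w_{a+t}=z_{a+t}.$$

Now fix $d$. Let $V\in\mathcal M_d$ be such that $E=\pi_*V$ has the generic Harder–Narasimhan type. This condition does not involve $\tau$. If $E$ is semistable there is nothing to prove, so assume that it is not.

Take any irrational $\tau$ with $\mu_{\min}(E)<\tau<\mu_{\max}(E)$. Then $0<k_d<n$, so $j=d-a$ satisfies $1\leq j\leq t-1$. Put
$$P=w_d=\sum_{i=a+1}^{d}\alpha_i,\qquad R=w_d-z_d=\sum_{i=d+1}^{a+t}(1-\alpha_i).$$
The first sum has $j$ terms and the second has $t-j$ terms, all lying in $(0,1)$. By (3),
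$$n\,|\mu(E)-\tau|=|z_d|=|P-R|<\ell-1.$$
Letting $\tau$ tend to $\mu_{\max}(E)$ and to $\mu_{\min}(E)$ proves (i).

Since the $\alpha_i$ increase, $P\leq j\alpha_d$ and $R\leq(t-j)(1-\alpha_d)$. Therefore
$$\min(P,R)\leq\frac{(t-j)P+jR}{t}\leq\frac{j(t-j)}t\leq\frac\ell4 .$$
Let $\tau$ tend to $\mu(E)$. Then $z_d$ tends to $0$, and $w_d=\max_{F\subset E}Z(F)$ tends to $\delta(E)$. So both $P$ and $R$ tend to $\delta(E)$, which proves (ii). ∎

The Corollary follows from Theorem 1 and the inequality $\ell<\sqrt{2r}$.

For the rest of the paper the characteristic is zero and $g\geq2$. We first prove an estimate on $Y$.

**Lemma 4.** *Let $A$ be a semistable bundle of rank $s$ on $Y$. Suppose that $H^0(A\otimes L)\neq0$ for all $L$ in a nonempty irreducible closed subset $\Sigma\subset\operatorname{Pic}^d(Y)$ of codimension $c$. Then, for $L$ of degree $d$,*
$$\chi(A\otimes L)>-s(c+s-1).$$

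*Proof.* The irreducible closed set $\Sigma+Y=\{L(y)\}$ contains every translate $\Sigma+y$. If it has the same dimension as $\Sigma$, these translates all coincide. Then $\Sigma$ is invariant under $J(Y)$, and $c=0$. So adding a moving point lowers a positive codimension. After $c$ steps we find that $H^0(A\otimes L)\neq0$ for all $L$ of degree $d+c$.

For a line bundle $L$, let $S(L)\subset A$ be the saturation of the image of $H^0(A\otimes L)\otimes L^{-1}\to A$. Let $\sigma_j$ be its rank for general $L$ of degree $j$. Since $S(L)\subset S(L(y))$, we have
$$1\leq\sigma_{d+c}\leq\sigma_{d+c+1}\leq\dots\leq s.$$
Hence $\sigma_j=\sigma_{j+1}$ for some $j$ with $d+c\leq j\leq d+c+s-1$.

For general $L$ of degree $j$ and general points $y,y'$, it follows that
$$S(L)=S(L(y))=S(L(y-y')).$$
Iterate this $g(Y)$ times. The resulting line bundle and $L$ form a general point of $\operatorname{Pic}^j(Y)\times\operatorname{Pic}^j(Y)$. So there is a single nonzero subbundle $S\subset A$ with $S(L)=S$ for general $L$ of degree $j$ or $j+1$.

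Take a general pair $(L,y)$ with $\deg L=j$. The pair $(L(y),y)$ is also general, so the sections of $S\otimes L(y)$ generate its fibre at $y$. Thus
$$h^0(S\otimes L(y))-h^0(S\otimes L)=\operatorname{rk}S.$$
By Riemann–Roch, $h^1(S\otimes L(y))=h^1(S\otimes L)$. By Serre duality, every section of $S^*\otimes L^{-1}\otimes K_Y$ vanishes at the general point $y$. Hence $h^1(S\otimes L)=0$, and
$$\chi(S\otimes L)=h^0(S\otimes L)>0.$$
Since $A$ is semistable, $\chi(A\otimes L)>0$ in degree $j$. The lemma follows because $j-d\leq c+s-1$. ∎

**Lemma 5.** *Let $L\in\operatorname{Pic}^d(Y)$ be general and put $E=\pi_*L$. Every subsheaf $W\subset E$ of rank $s\geq1$ satisfies*
$$r\bigl(\mu(W)-\mu(E)+g-1\bigr)<s^2(g-1)+s.\tag{4}$$

*Proof.* The right side increases with $s$. Replacing $W$ by a stable subsheaf of maximal slope, we may assume that $W$ is stable. The bundles $\pi_*L$ form a bounded family, so only finitely many pairs (rank, degree) can occur among subsheaves violating (4).

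Fix one such pair, of rank $s$. Let $\mathcal S$ be the corresponding moduli space of stable bundles on $X$. It has dimension $s^2(g-1)+1$. Consider the closed subset
$$I=\{(W,L):\operatorname{Hom}(W,\pi_*L)\neq0\}\subset\mathcal S\times\operatorname{Pic}^d(Y).$$
It is enough to show that $I$ does not dominate $\operatorname{Pic}^d(Y)$.

If it does, then its fibre over some $W$ has a component $\Sigma$ of codimension $c\leq s^2(g-1)+1$. The bundle $A=\pi^*W^*$ is semistable, because the characteristic is zero. We have $H^0(A\otimes L)\neq0$ on $\Sigma$, and
$$\chi(A\otimes L)=\chi(W^*\otimes E)=-sr\bigl(\mu(W)-\mu(E)+g-1\bigr).$$
Lemma 4 then gives (4), contrary to the choice of the rank and degree. ∎

**Proof of Theorem 2.** Put $h=g-1$ and $E=\pi_*L$. Let $F\subset E$ be a subbundle of rank $k\geq1$ with $\mu(F)\geq\mu(E)$. We claim that
$$r<4k+\sqrt{8k^3/h}.\tag{5}$$

If $k=h=1$, then (4) for $W=F$ gives $r<2$, and (5) holds.

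Otherwise $kh\geq2$, so $s=\lceil\sqrt{2k/h}\,\rceil$ satisfies $1\leq s\leq k$. By Fact 4, $F$ has a subbundle $W$ of rank $s$ with
$$\mu(W)-\mu(E)+h\geq\frac{hs}k-\frac1s\geq\frac{hs}{2k}.$$
Comparing with (4), we get $rhs/(2k)<s^2h+s$. Therefore
$$r<2k\Bigl(s+\frac1h\Bigr)\leq2k\Bigl(\sqrt{2k/h}+2\Bigr),$$
which is (5).

If $k\leq r/8$ and $k^3\leq hr^2/32$, each term on the right of (5) is at most $r/2$. This is a contradiction, and it proves the assertion about the rank.

For the corank, duality for finite morphisms gives
$$E^*\cong\pi_*\bigl(L^{-1}\otimes K_Y\otimes\pi^*K_X^{-1}\bigr),$$
which is again the direct image of a general line bundle. If $\mu(F)\geq\mu(E)$, then $(E/F)^*\subset E^*$ has slope at least $\mu(E^*)$. The assertion about the rank, applied to this subbundle, completes the proof. ∎
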